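\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Optimality Gap of Diffusion-derived Staffing and Routing Prescriptions in Queueing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Large service systems are often staffed and operated by solving a diffusion model in place of the intractable original problem. For staffing a single queue, the resulting prescription is known to be $o(1)$-optimal. We prove that this remains true when the prescription includes a dynamic control. We study Markovian many-server networks with an arbitrary skill graph, abandonment, preemption and linear long-run average costs, under a condition on the service rates that holds, for instance, when wages are equal. Square-root staffing, combined with the routing rule of the limiting diffusion control problem, has an \emph{unscaled} optimality gap that tends to zero. The benchmark is the best staffing vector and the best policy for the actual network. We assume no smoothness, strict convexity or uniqueness of optimizers. We also determine the optimal cost up to $o(1)$.
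\end{abstract}

\section{Introduction}
\paragraph{Background.}
The manager of a skill-based service system decides how many servers of each kind to employ and whom they serve at each moment. Consider $I$ customer classes, $J$ server pools, and a set $\mathcal E$ of compatible pairs $(i,j)$. Class $i$ arrives as a Poisson process of rate $n\lambda_i$. A waiting customer costs $h_i$ per unit time and abandons at rate $\gamma_i$. A server in pool $j$ costs $c_j$ per unit time and serves a compatible class $i$ at exponential rate $\mu_{ij}$. All parameters are positive, and $n$ is the scale of the system.

Let $X_i$ be the number of class $i$ customers present. Given a staffing vector $s\in\mathbb Z_+^J$, a policy $\pi$ chooses at each time, without knowledge of the future, an allocation $\Psi\in\mathbb Z_+^{\mathcal E}$ with $Q_i:=X_i-\sum_j\Psi_{ij}\ge0$ and $\sum_i\Psi_{ij}\le s_j$. Preemption, idling and randomization are allowed. From any fixed initial state, the problem is
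\begin{equation}\label{eq:main}
\Pi_n^\star:=\inf_{s,\pi}\Pi_n(s,\pi),\qquad
\Pi_n(s,\pi):=c\cdot s+\limsup_{T\to\infty}\frac1T\,\E\int_0^T h\cdot Q(t)\,dt .
\end{equation}

The usual approach has two steps. First, the bulk of each class is assigned to the pool that serves it most cheaply. We make the following assumptions throughout.
\begin{enumerate}
\item[(A1)] For each class $i$, a unique pool $j(i)$ minimizes $c_j/\mu_{ij}$. With $\mu_i:=\mu_{ij(i)}$, service is cheaper than abandonment: $p_i^0:=c_{j(i)}/\mu_i<h_i/\gamma_i$.
\item[(A2)] Call the pools $j(i)$ \emph{primary} and all others \emph{auxiliary}. If $k$ is primary and $(i,k)\in\mathcal E$, then $\mu_{ik}\le\mu_i$.
\end{enumerate}
Condition (A2) is automatic if the primary pools earn equal wages, and in particular if there is only one. It also holds if the rates depend only on the class. It does not restrict the auxiliary pools, such as expensive cross-trained servers. The graph $\mathcal E$ may contain cycles.

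The second step deals with fluctuations of order $\sqrt n$. Put $\ve=n^{-1/2}$, $\rho_i=\lambda_i/\mu_i$ and $r_j=\sum_{i:j(i)=j}\rho_i$, and write
\[
x=\ve(X-n\rho),\qquad \sigma=\ve(s-nr),\qquad \psi_{ij}=\ve\big(\Psi_{ij}-n\rho_i1_{\{j=j(i)\}}\big).
\]
The safety staffing $\sigma$ lies in $\mathcal S:=\{\sigma\in\R^J:\sigma_k\ge0\text{ for auxiliary }k\}$. The allocation $\psi$ lies in the polyhedron $U(x,\sigma)$ defined by
\[
q_i:=x_i-\sum_j\psi_{ij}\ge0,\qquad \iota_j:=\sigma_j-\sum_i\psi_{ij}\ge0,\qquad \psi_{ik}\ge0\ \text{ for }k\ne j(i).
\]
The centered departure rate is $d_i:=\sum_j\mu_{ij}\psi_{ij}+\gamma_iq_i$. The diffusion model has generator $Lf=Af-d\cdot\nabla f$, where $Af=\sum_i\lambda_i\partial_{ii}f$. Its Hamilton--Jacobi--Bellman equation is
\begin{equation}\label{eq:hjb}
AV+H(x,\nabla V,\sigma)=g,\qquad H(x,p,\sigma):=\min_{\psi\in U(x,\sigma)}\,(h\cdot q-p\cdot d).
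\end{equation}
Let $(g(\sigma),V_\sigma)$ be its solution, as specified in Proposition~\ref{prop:hjb}. It gives the following prescription.

\smallskip\noindent\emph{Staffing.} Take any minimizer $\sigma^\star$ of $\hat\Pi(\sigma):=c\cdot\sigma+g(\sigma)$ over $\mathcal S$. Let $\bar s_n$ be $nr+\sqrt n\,\sigma^\star$, with each coordinate rounded up or down.

\smallskip\noindent\emph{Routing.} Given the staffing in place, with safety staffing $\sigma$, the policy $\bar\pi$ chooses any allocation that maximizes
\begin{equation}\label{eq:weights}
\sum_{(i,j)\in\mathcal E}\big[h_i+(\mu_{ij}-\gamma_i)\,\partial_iV_\sigma(x)\big]\Psi_{ij}.
\end{equation}
We call this the \emph{normal mode}, and add a safeguard for states far outside the diffusion scale. Once $|x|>n^{1/5}$, the policy enters a \emph{dedicated mode}, which lasts until $|x|\le n^{1/10}$. In that mode, class $i$ is served only by its own $\lfloor s_{j(i)}\rho_i/r_{j(i)}\rfloor$ servers of pool $j(i)$.

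\smallskip
For a single queue, such prescriptions are well understood. Borst et al.~(2004) justify square-root staffing, and Janssen et al.~(2011) and Zhang et al.~(2012) compute the $\mathcal O(1)$ error of the underlying approximation. Randhawa (2016) shows that the optimality gap is $o(1)$ despite that error, and asks whether this extends to more general Markovian systems; see also Sanders et al.~(2016).

Less is known when the decision is a policy. Gaps of $o(\sqrt n)$ were established for one pool by Atar et al.~(2004) and Arapostathis et al.~(2015), for trees by Atar (2005) and Arapostathis and Pang (2019), and for cross-trained servers by Biswas (2015). Ata and Gurvich (2012) obtain a gap of $\mathcal O(\log^kn)$ for one pool, with discounted costs and no abandonment. Their policy is nonpreemptive, and comes from a sequence of refined diffusion models whose variance depends on the state and the control. Braverman et al.~(2020) bound the gaps of general Markov decision problems by a Taylor remainder. Such bounds control the gap through the error in the approximate \emph{cost}. In our setting that error does not vanish (Remark~\ref{rem:example}).

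\paragraph{Main result of the paper.}
We prove that the joint prescription is asymptotically exact:
\begin{equation}\label{eq:result}
\lim_{n\to\infty}\big(\Pi_n(\bar s_n,\bar\pi)-\Pi_n^\star\big)=0 .
\end{equation}
So for large $n$, no change of staffing and routing saves even a fixed fraction of one server's wage. One diffusion model with constant variance suffices. To our knowledge, this is the first result that gives a vanishing unscaled gap for diffusion-derived staffing and dynamic routing in skill-based networks.

The reason is that the $\mathcal O(1)$ error of the diffusion model turns out to be the same for all nearly optimal decisions, so that it cancels. This would be routine for a smooth problem with a unique optimizer. Here $H$ is piecewise linear in each argument, the optimal control is discontinuous, and neither the control nor the staffing need be unique. If two allocations tied on a set of positive volume but had different $\mathcal O(1)$ errors, then \eqref{eq:result} could fail. Our main task is to exclude this.

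\paragraph{Other results.}
We find the constant term in the expansion of $\Pi_n^\star$. We show that the routing rule is $o(1)$-optimal at every square-root staffing level, and that it tolerates errors of order $n^{-1/2}$ in its weights.

The key tool is a constant rank theorem for $D^2V_\sigma$. Such theorems go back to Caffarelli and Friedman (1985) and Korevaar and Lewis (1987). The general versions of Bian and Guan (2009) and Sz\'ekelyhidi and Weinkove (2021) require a twice differentiable equation; the latter paper uses the weak Harnack inequality, as we do. Our argument writes the singular terms as a divergence, which allows $H$ to have kinks. We also use the generator comparisons of Gurvich (2014) and Braverman and Dai (2017), and the infimal convolution technique of Alvarez et al.~(1997) and Colesanti (2005).

\section{Diffusion-derived staffing and routing are asymptotically exact}
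\subsection{The result}
Write $\jx=(1+|x|^2)^{1/2}$ and $m=2I$. The positive constants $C$ and $\kappa$ may change from line to line. They do not depend on $n$, and are uniform for $\sigma$ in bounded subsets of $\mathcal S$. Let $P=\prod_i[0,h_i/\gamma_i]$, with interior $P^\circ$.

Two classes belong to the same \emph{group} if they have the same $j(i)$ and the same $\mu_i$. Let $M\subset\R^I$ be the space of vectors that are constant on groups. Its orthogonal complement $N$ consists of the vectors that sum to zero on each group. We write $\bar x$ and $\bar d$ for the projections of $x$ and $d$ on $M$.

The first result, proved in the Appendix, solves the diffusion model.

\begin{proposition}\label{prop:hjb}
For each $\sigma\in\mathcal S$, equation \eqref{eq:hjb} has exactly one solution $(g(\sigma),V_\sigma)$ with $V_\sigma\in C^2$, $V_\sigma(0)=0$ and $\nabla V_\sigma\in P$. Moreover:
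\begin{enumerate}[(a)]
\item $V_\sigma$ and $g$ are convex, and $\nabla V_\sigma\in P^\circ\cap M$ everywhere.
\item The $W^{3,m}$ norm of $V_\sigma$ on the unit ball around $x$, and hence its $C^{2,1/2}$ norm there, is at most $C\jx^2$. The map $\sigma\mapsto(g(\sigma),V_\sigma)$ is continuous into $\R\times W^{3,m}_\loc$.
\item Let $\psi(x)$ be a measurably chosen minimizing vertex in $H(x,\nabla V_\sigma(x),\sigma)$. The diffusion with this feedback has a stationary law with a positive density and finite moments of all orders.
\end{enumerate}
\end{proposition}

Let $\E_\sigma$ denote expectation under the law in (c), and define
\[
\theta(x,\psi):=\frac12\sum_i d_i\,\partial_{ii}V_\sigma(x),\qquad e(\sigma):=\E_\sigma\,\theta(x,\psi(x)).
\]
Proposition~\ref{prop:unique} below shows that $e(\sigma)$ does not depend on the choice of feedback. The next two results treat routing and staffing in turn.

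\begin{proposition}\label{prop:routing}
Suppose that $\sigma_n:=\ve(s_n-nr)\to\sigma$. Then $\Pi_n(s_n,\bar\pi)$ and $\inf_\pi\Pi_n(s_n,\pi)$ both equal
\[
n\,c\cdot r+\sqrt n\,\hat\Pi(\sigma_n)+e(\sigma)+o(1).
\]
\end{proposition}

\begin{proposition}\label{prop:staffing}
\begin{enumerate}[(a)]
\item For some $\kappa_0>0$, we have $\Pi_n(s,\pi)\ge n\,c\cdot r+\kappa_0|s-nr|$ for all $n,s,\pi$, and $\hat\Pi(\sigma)\ge\kappa_0|\sigma|$ on $\mathcal S$. In particular, $\hat\Pi$ has a minimizer.
\item The function $e$ takes the same value at all minimizers of $\hat\Pi$.
\item Let $\sigma^\star$ be a minimizer. Then $\hat\Pi(\sigma^\star+\Delta)=\hat\Pi(\sigma^\star)+o(|\Delta|)$ as $\Delta\to0$, provided $\Delta_k=0$ for every auxiliary pool with $\sigma_k^\star=0$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:routing} in Section~\ref{sec:drivers} and Proposition~\ref{prop:staffing} in the Appendix. First we deduce the main result.

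\begin{theorem}\label{thm:main}
Under (A1) and (A2), the prescription $(\bar s_n,\bar\pi)$ is $o(1)$-optimal for problem \eqref{eq:main}. This holds for every minimizer $\sigma^\star$, every rounding, and every way of breaking ties in \eqref{eq:weights}. Further,
\begin{equation}\label{eq:expansion}
\Pi_n^\star=n\,c\cdot r+\sqrt n\,\hat\Pi(\sigma^\star)+e(\sigma^\star)+o(1).
\end{equation}
\end{theorem}
\begin{proof}
Rounding changes $\sigma^\star$ by $\mathcal O(\ve)$ and leaves empty auxiliary pools empty. By Propositions~\ref{prop:routing} and~\ref{prop:staffing}(c), $\Pi_n(\bar s_n,\bar\pi)$ equals the right side of \eqref{eq:expansion}.

Choose $(s_n,\pi_n)$ with cost at most $\Pi_n^\star+1/n$. By Proposition~\ref{prop:staffing}(a), the corresponding $\sigma_n$ are bounded. Along any subsequence with $\sigma_n\to\sigma$, Proposition~\ref{prop:routing} gives
\[
\Pi_n^\star\ge n\,c\cdot r+\sqrt n\,\hat\Pi(\sigma_n)+e(\sigma)-o(1).
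\]
Since $\Pi_n^\star\le\Pi_n(\bar s_n,\bar\pi)$, the limit $\sigma$ minimizes $\hat\Pi$. Hence $e(\sigma)=e(\sigma^\star)$. As $\hat\Pi(\sigma_n)\ge\hat\Pi(\sigma^\star)$, the lower and upper bounds agree up to $o(1)$.
\end{proof}

\begin{remark}[The cost approximation is not exact]\label{rem:example}
Take one class and one pool, with $\lambda=\mu=\gamma=1$. Then \eqref{eq:hjb} reads $V''-xV'+h(x-\sigma)^+=g$, and the stationary law has the standard normal density $\phi$. Integrating the equation against $(x^3-3x)\phi(x)$ gives $e(\sigma)=h\sigma\phi(\sigma)/6$. Thus $e(\sigma^\star)\neq0$ unless $h=2c$.
\end{remark}

\subsection{Why the gap vanishes}\label{sec:drivers}
We start with the linear program in \eqref{eq:hjb}. For $z\in\R^J$ put $y_i=z_{j(i)}-\mu_ip_i$. Comparing coefficients gives the identity
\begin{equation}\label{eq:slack}
\begin{split}
h\cdot q-p\cdot d={}&y\cdot x-z\cdot\sigma+\sum_i\big[h_i+(\mu_i-\gamma_i)p_i-z_{j(i)}\big]q_i+\sum_jz_j\iota_j\\
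&+\sum_i\sum_{k\ne j(i)}\big[z_k-z_{j(i)}+(\mu_i-\mu_{ik})p_i\big]\psi_{ik}.
\end{split}
\end{equation}
Let $Z(p)$ be the set of $z$ for which all coefficients in the three sums are nonnegative. The following facts are proved in the Appendix.

\begin{lemma}\label{lem:lp}
Let $p,p'\in P$ and $\sigma,\sigma'\in\mathcal S$.
\begin{enumerate}[(a)]
\item The minimum in \eqref{eq:hjb} is attained at a vertex, and every vertex has $|\psi|\le C\jx$. Also $H(x,p,\sigma)=\max_{z\in Z(p)}(y\cdot x-z\cdot\sigma)$, and $-\mu_ip_i\le y_i\le h_i-\gamma_ip_i$ on $Z(p)$. Thus $H$ is convex in $(x,\sigma)$ and concave in $p$.
\item As functions of $(x,\sigma)$, $H(x,p,\sigma)$ is $C$-Lipschitz and $H(x,p,\sigma)-H(x,p',\sigma)$ is $C|p-p'|$-Lipschitz.
\item If $p\in P^\circ$, then $Z(p)$ has nonempty interior. For $(x,p)$ in a compact subset of $\R^I\times P^\circ$, we have $h\cdot q-p\cdot d\ge\kappa|\psi|-C$ on $U(x,\sigma)$, with constants depending on that subset.
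\item Fix $\sigma$. For $x$ outside finitely many hyperplanes that do not depend on $p$, all maximizers $z$ in (a) agree on the primary pools and on the auxiliary pools with $\sigma_k>0$.
\end{enumerate}
\end{lemma}

We will use one consequence of (a) twice: if $H(\cdot,p,\sigma)$ is constant along a line with direction $v$, then $y\cdot v=0$ for every $z\in Z(p)$.

The next result says that $V_\sigma$ is curved in every direction, except those that exchange customers within a group.

\begin{proposition}\label{prop:rank}
For every $\sigma$ and $x$, the kernel of $D^2V_\sigma(x)$ is $N$.
\end{proposition}
\begin{proof}
Write $V=V_\sigma$, $\Gamma=D^2V$ and $F(x)=H(x,\nabla V(x),\sigma)$. Then $A\Gamma=-D^2F$ in the sense of distributions. We work in an arbitrary ball, on which constants may depend. For $\eta>0$ define
\[
K=(\Gamma+\eta\,\mathrm{Id})^{-1},\qquad u=\log\det(\Gamma+\eta\,\mathrm{Id}),\qquad T=\sum_i\lambda_i\tr(K\,\partial_i\Gamma\,K\,\partial_i\Gamma).
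\]
Since $\partial_iu=\tr(K\partial_i\Gamma)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
T\ge I^{-1}\sum_i\lambda_i(\partial_iu)^2 .
\end{equation}

\emph{Step 1: an integral inequality.} Let $H^\delta$ be a mollification of $H$ in $(x,p)$. It is defined near the graph of $\nabla V$, because $\nabla V\in P^\circ$. By Lemma~\ref{lem:lp}, $H^\delta_{xx}\ge0$, $H^\delta_{pp}\le0$, and $H^\delta_x,H^\delta_p,H^\delta_{xp}$ are bounded uniformly in $\delta$. Put $F^\delta=H^\delta(x,\nabla V)$ and $b^\delta=H_p^\delta(x,\nabla V)$. Almost everywhere,
\begin{align*}
D^2F^\delta&=H^\delta_{xx}+H^\delta_{xp}\Gamma+\Gamma H^\delta_{px}+\Gamma H^\delta_{pp}\Gamma+\sum_lb_l^\delta\,\partial_l\Gamma,\\
\dv b^\delta&=\tr H^\delta_{xp}+\tr(H^\delta_{pp}\Gamma).
\end{align*}
We have $\|K\Gamma\|\le1$ and $\Gamma K\Gamma\le\Gamma$. The latter implies $\tr(K\Gamma H^\delta_{pp}\Gamma)\ge\tr(H^\delta_{pp}\Gamma)$. Therefore
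\[
\tr(KD^2F^\delta)\ge\dv b^\delta+b^\delta\cdot\nabla u-C .
\]
The unbounded term $H_{pp}^\delta$ now appears only inside the divergence of a bounded field. Along a subsequence, $b^\delta$ converges weakly to a bounded $b$ that does not depend on $\eta$, and $F^\delta\to F$ weakly in $W^{1,m}$. Let $\varphi\ge0$ be a compactly supported $W^{1,m}$ function. Testing $A\Gamma=-D^2F$ against $\varphi K$, and using $\partial_iK=-K\,\partial_i\Gamma\,K$, yields
\begin{equation}\label{eq:key}
\int\varphi T\le\int\Big(\sum_i\lambda_i\,\partial_iu\,\partial_i\varphi+b\cdot\nabla\varphi-\varphi\,b\cdot\nabla u+C\varphi\Big).
\end{equation}

\emph{Step 2: the kernel is constant almost everywhere.} Take $\varphi=\zeta^2$ for a smooth cutoff $\zeta$. By \eqref{eq:cs} and Young's inequality, $\int\zeta^2T$ is bounded uniformly in $\eta$. In an eigenbasis of $\Gamma(x)$, with eigenvalues $a_l$,
\[
T=\sum_{i,l,l'}\lambda_i\frac{(\partial_i\Gamma)_{ll'}^2}{(a_l+\eta)(a_{l'}+\eta)}.
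\]
Hence $T$ increases to a locally integrable limit as $\eta\downarrow0$. Where this limit is finite, every nonzero term has $a_l,a_{l'}>0$. The quantity $\sum_i\lambda_i|\partial_i(\eta K)|^2$ is the same sum with each term multiplied by $\eta^2/((a_l+\eta)(a_{l'}+\eta))\le1$. By dominated convergence, $\nabla(\eta K)\to0$ in $L^2_\loc$.

Now $\eta K$ converges boundedly to the projection on $\ker\Gamma(x)$. This projection is therefore constant almost everywhere. Call its range $N_0$. By continuity, $\Gamma v\equiv0$ for $v\in N_0$. Also $N\subset N_0$, because $\nabla V\in M$.

\emph{Step 3: $N_0=N$.} Let $v\in N_0$. Both $\nabla V$ and $AV$ are invariant under translation along $v$. By \eqref{eq:hjb}, $H(x+tv,\nabla V(x),\sigma)$ is constant in $t$. Thus
\[
\sum_iv_iz_{j(i)}=\sum_i\mu_iv_i\,\partial_iV(x)\qquad\text{for all $x$ and all }z\in Z(\nabla V(x)).
\]
As $Z(\nabla V(x))$ has nonempty interior, $\sum_{i:j(i)=j}v_i=0$ for each $j$, and both sides vanish. Differentiating the right side shows that $(\mu_iv_i)_i\in N_0$. By induction, $\sum_{i:j(i)=j}\mu_i^lv_i=0$ for every $l\ge0$. Hence $v$ sums to zero on each group, and $v\in N$.

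\emph{Step 4: every point.} Put $w=\exp(u/I)$ and replace $\varphi$ by $\varphi w$ in \eqref{eq:key}. By \eqref{eq:cs},
\[
0\le\int\Big(I\sum_i\lambda_i\,\partial_iw\,\partial_i\varphi+w\,b\cdot\nabla\varphi+(1-I)\varphi\,b\cdot\nabla w+Cw\varphi\Big).
\]
So $w$ is a positive weak supersolution of a uniformly elliptic equation whose coefficients are bounded uniformly in $\eta$. The weak Harnack inequality (Gilbarg and Trudinger, 2001, Theorem 8.18) bounds its integral over a smaller ball by $C$ times its infimum there. Divide by $\eta^{\dim N/I}$ and let $\eta\downarrow0$. The same bound then holds for the continuous function $\det(\Gamma|_M)^{1/I}$. This function is positive almost everywhere, and hence everywhere.
\end{proof}

We can now show that ties are harmless. The \emph{regret} of an allocation $\psi\in U(x,\sigma)$ is
\[
B(x,\psi):=h\cdot q-\nabla V_\sigma(x)\cdot d-H(x,\nabla V_\sigma(x),\sigma)\ge0 .
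\]
Call a law $\nu$ of $(x,\psi)$ \emph{$\sigma$-optimal} if it has a finite first moment, is concentrated on the set $\{\psi\in U(x,\sigma),\,B=0\}$, and satisfies $\int Lf\,d\nu=0$ for all $f\in C_c^\infty$.

\begin{proposition}\label{prop:unique}
For almost every $x$, all allocations with zero regret have the same $\bar d$, which depends only on $\bar x$. Under every $\sigma$-optimal law $\nu$, the state $x$ has a density and $\int\theta\,d\nu=e(\sigma)$.
\end{proposition}
\begin{proof}
The edges of the polyhedra $U(x,\sigma)$ have finitely many unit directions $\xi$, since the constraint matrix is fixed. Let $q^\xi$ and $d^\xi$ be the rates of change of $q$ and $d$ along $\xi$, and set
\begin{equation}\label{eq:edge}
\ell_\xi(p)=h\cdot q^\xi-p\cdot d^\xi .
\end{equation}
If two minimizers have different $\bar d$, the optimal face has an edge with $d^\xi\notin N$ and $\ell_\xi(\nabla V_\sigma(x))=0$. The gradient of the last expression in $x$ is $-D^2V_\sigma\,d^\xi$, which is nonzero by Proposition~\ref{prop:rank}. Its zero set is therefore null. Adding $v\in N$ to $x$, and $v_i$ to each $\psi_{ij(i)}$, preserves feasibility, regret and $\bar d$. This proves the first claim.

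Let $\nu_0$ be the $x$-marginal of $\nu$. Stationarity gives $(1-A)\nu_0=\nu_0+\dv\nu_1$, for a finite vector measure $\nu_1$. The kernel of $(1-A)^{-1}$ and its gradient are integrable, so $\nu_0$ has a density.

It follows that the law of $\bar x$ solves the stationary Kolmogorov equation on $M$ with drift $-\bar d(\bar x)$ and a constant nondegenerate diffusion matrix. The drift is locally bounded, and it is integrable under this law. Such an equation has at most one probability solution (Bogachev et al., 2015, Section 4.1). Finally, $V_\sigma$ depends only on group sums, so $(\partial_{ii}V_\sigma)_i\in M$ and $\theta$ is a function of $(\bar x,\bar d)$. Its integral is thus the same under $\nu$ as under $\E_\sigma$.
\end{proof}

We return to the queue. Its scaled state moves on a translate of $\ve\mathbb Z^I$. Let $A_\ve$ be $A$ with centered second difference quotients, and let $\nabla_\ve$ be the vector of backward difference quotients. Class $i$ departs at rate $n\lambda_i+\sqrt n\,d_i$, so the generator is exactly
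\[
Gf=A_\ve f-d\cdot\nabla_\ve f .
\]
Every customer leaves at rate at least $\min\{\mu_{ij},\gamma_i\}$. For fixed $n$, all moments of $X(t)$ are therefore bounded in $t$, under any policy. Taking a limit of expected occupation measures gives a law $\nu_n$ of $(x,\psi)$, with expectation $\E_n$, such that
\begin{equation}\label{eq:bar}
\Pi_n(s,\pi)=c\cdot s+\sqrt n\,\E_n[h\cdot q],\qquad \E_n[Gf]=0\ \text{ for all $f$ of polynomial growth}.
\end{equation}
For $\bar\pi$ we include the mode in the state. We need two test functions, which are constructed in the Appendix. The first controls large states and allocations. The second corrects $V$ for its limited smoothness.

\begin{lemma}\label{lem:test}
Let $\sigma_n\to\sigma$, and let $g,V,B,\theta$ refer to $\sigma_n$. For large $n$, all lattice points $x$ and all $\psi\in U(x,\sigma_n)$, the following hold.
\begin{enumerate}[(a)]
\item There is a Lipschitz function $f_0$, independent of $n$, with $V-f_0\ge\kappa|x|$ and
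\[
h\cdot q+Gf_0\ge\kappa(|x|+|\psi|)-C .
\]
\item There are functions $\tilde V_n$ with $|\tilde V_n-V|+|\nabla_\ve\tilde V_n|\le C$, and numbers $\delta_n\to0$, such that
\[
h\cdot q+G\tilde V_n=g+B+\ve(\theta+R_n),\qquad |R_n|\le\delta_n\jx^5(1+|\psi|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:routing}]
Put $D_n=(\E_n[h\cdot q]-g(\sigma_n))/\ve$. By \eqref{eq:bar}, we must show that $\liminf D_n\ge e(\sigma)$ for every sequence of policies, and that $D_n\to e(\sigma)$ under $\bar\pi$.

\emph{Lower bound.} Pass to a subsequence that attains the limit inferior. We may assume $D_n\le C$. Lemma~\ref{lem:test}(a) then gives $\E_n[|x|+|\psi|]\le C$. Fix $\eta>0$ and define
\[
\Lambda=\tilde V_n-f_0,\qquad \Phi(t)=\log(1+\eta\ve\exp t),\qquad \tau=\Phi'(\Lambda),\qquad f=\tilde V_n-\Phi(\Lambda).
\]
The jumps of $\Lambda$ are at most $C\ve$, their total rate is at most $Cn(1+\ve|d|)$, and $0\le\Phi''\le\Phi'$. Taylor's formula gives $G\Phi(\Lambda)\le\tau G\Lambda+C\tau(1+\ve|d|)$. Since $|d|\le C(|x|+|\psi|)$, Lemma~\ref{lem:test} yields, for large $n$,
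\[
h\cdot q+Gf-g\ge(1-\tau)\big[B+\ve(\theta+R_n)\big]+\tau\big[\kappa(|x|+|\psi|)-C\big].
\]
Now $\tau=\eta\ve(1-\tau)\exp\Lambda$ and $\kappa|x|-C\le\Lambda\le C\jx$. Let $\tilde\nu_n=(1-\tau)\nu_n$. Taking expectations,
\begin{equation}\label{eq:lower}
D_n\ge\int\Big[\frac B\ve+\theta+R_n+\eta\kappa\exp(\kappa|x|)(1+|\psi|)\Big]d\tilde\nu_n-C\eta ,
\end{equation}
where $C$ and $\kappa$ do not depend on $\eta$. We have $|\theta|+|R_n|\le C\jx^5(1+|\psi|)$. This is at most half of the exponential term plus $C_\eta(1+|\psi|)$. Consequently
\[
\int\exp(\kappa|x|)(1+|\psi|)\,d\tilde\nu_n\le C_\eta,\qquad \int B\,d\tilde\nu_n\le C_\eta\ve .
\]
For $x$ in any ball, Lemma~\ref{lem:lp}(c) gives $B\ge\kappa'|\psi|$ once $|\psi|$ is large, for some $\kappa'>0$. These bounds make $\jx^5(1+|\psi|)$ uniformly integrable under the measures $\tilde\nu_n$.

The laws $\nu_n$ are tight, and $\tau\to0$ uniformly for bounded $x$. A subsequence of $\tilde\nu_n$ thus converges to a probability law $\nu$, which has zero regret by Proposition~\ref{prop:hjb}(b). For $\varphi\in C_c^\infty$, passing to the limit in $\E_n[G\varphi]=0$ gives $\int L\varphi\,d\nu=0$. So $\nu$ is $\sigma$-optimal. By \eqref{eq:lower} and Proposition~\ref{prop:unique}, $\liminf D_n\ge e(\sigma)-C\eta$. Let $\eta\downarrow0$.

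\emph{The policy $\bar\pi$.} Maximizing \eqref{eq:weights} is the same as minimizing $h\cdot q-\nabla V\cdot d$. In unscaled variables, the vertices of $U(x,\sigma_n)$ are integral, because the incidence matrix of a bipartite graph is totally unimodular. In the normal mode they satisfy $|\psi|\le Cn^{1/5}$, so for large $n$ they have $\Psi\ge0$. Hence $\bar\pi$ has $B=0$ in this mode. The optimal face is bounded by Lemma~\ref{lem:lp}(c), so $|\psi|\le C\jx$.

In the dedicated mode, $\psi_{ij(i)}=\min(x_i,k_i)$ with $|k_i|\le C$, and $d_i=\mu_i\min(x_i,k_i)+\gamma_i(x_i-k_i)^+$. Thus $|\psi|\le C\jx$ again, and $x\cdot d\ge\kappa|x|^2-C$.

Let $\Lambda=1+V-f_0$, so that $\kappa\jx\le\Lambda\le C\jx$. In the normal mode, Proposition~\ref{prop:hjb}(b) and Lemma~\ref{lem:test}(a) give
\[
G\Lambda\le C+C\ve^{1/2}\jx^2+C\ve\jx^3-\kappa|x|\le C-\kappa|x|/2 .
\]
Hence $G\Lambda^l\le C_l-\kappa\Lambda^l$ in this mode, for each $l\ge2$. Apply \eqref{eq:bar} to the function that equals $\Lambda^l$ in the normal mode and the constant $n^{3l/20}$ in the dedicated mode. For large $n$, each change of mode lowers this function, because $1/10<3/20<1/5$. We obtain $\E_n[\jx^l;\text{normal}]\le C_l$.

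Next, $G\jx^l\le C_l\jx^l$ in the normal mode, and $G\jx^l\le C_l-\kappa\jx^l$ in the dedicated mode. A second use of \eqref{eq:bar} gives $\E_n\jx^l\le C_l$ for every $l$. The dedicated mode requires $|x|>n^{1/10}$, so $\E_nB=o(\ve)$. All limit points of $\nu_n$ are therefore $\sigma$-optimal. By Lemma~\ref{lem:test}(b) and Proposition~\ref{prop:unique},
\[
D_n=\E_n[B/\ve+\theta+R_n]\to e(\sigma).\qedhere
\]
\end{proof}

\section{Extensions}
\subsection{Inexact weights}
In practice \eqref{eq:hjb} is solved numerically; see Ata and Kasikaralar (2026) for high-dimensional problems of this kind. An error of order $n^{-1/2}$ in the weights might be expected to cost $\mathcal O(1)$. Its cost in fact vanishes.

\begin{proposition}
Proposition~\ref{prop:routing} and Theorem~\ref{thm:main} remain true if $\nabla V_{\sigma_n}(x)$ in \eqref{eq:weights} is replaced by any $p_n(x)\in P^\circ$ with $|p_n(x)-\nabla V_{\sigma_n}(x)|\le Cn^{-1/2}$.
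\end{proposition}
\begin{proof}
In the normal mode we now have $|\psi|\le C\jx$ and $B\le C\ve\jx$. The moment bounds are unaffected, and limit points of $\nu_n$ remain $\sigma$-optimal. It suffices to show that $\nu_n(B>0)\to0$, since then $\E_nB=o(\ve)$.

If $B>0$ in the normal mode, some vertex is optimal for $p_n(x)$ but not for $\nabla V_{\sigma_n}(x)$. In the notation of \eqref{eq:edge}, one of its edges has $\ell_\xi(\nabla V_{\sigma_n}(x))<0\le\ell_\xi(p_n(x))$. Thus $0<|\ell_\xi(\nabla V_{\sigma_n}(x))|\le C\ve$. If $d^\xi\in N$, the middle term is the constant $|h\cdot q^\xi|$, which is impossible for large $n$. If $d^\xi\notin N$, the closed set $\{\ell_\xi(\nabla V_\sigma)=0\}$ is null. Limit laws have densities and $\nabla V_{\sigma_n}\to\nabla V_\sigma$ locally uniformly, so $\nu_n(B>0)\to0$.
\end{proof}

\subsection{Abandonment penalties}
Suppose that each class $i$ abandonment costs an additional $a_i\ge0$. Abandonments occur at rate $\gamma_iQ_i$, so this replaces $h_i$ by $h_i+\gamma_ia_i$. All results hold with that substitution.

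\section{Conclusion}
The diffusion model generally misstates the cost of a many-server network by a constant, yet the staffing and routing decisions that it prescribes lose nothing in the limit. For the networks studied here, the regularity needed for this follows from the convex structure of the problem and need not be assumed.

The result has limitations. We obtain no rate of convergence in \eqref{eq:result}, and we use exponential service, abandonment and preemption. Condition (A2) keeps $H$ finite on $P$. Without it, unbounded exchanges of servers between pools can be profitable, and the limit becomes a singular control problem. We leave open whether its prescriptions are also $o(1)$-optimal.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Alvarez, O., Lasry, J.-M. and Lions, P.-L. (1997). Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76.

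Arapostathis, A., Biswas, A. and Pang, G. (2015). Ergodic control of multi-class $M/M/N+M$ queues in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} 25.

Arapostathis, A., Borkar, V. S. and Ghosh, M. K. (2012). \emph{Ergodic Control of Diffusion Processes}. Cambridge University Press.

Arapostathis, A. and Pang, G. (2019). Infinite horizon asymptotic average optimality for large-scale parallel server networks. \emph{Stochastic Process. Appl.} 129.

Ata, B. and Gurvich, I. (2012). On optimality gaps in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} 22.

Ata, B. and Kasikaralar, E. (2026). Dynamic scheduling of a parallel-server queueing system: a computational method for high-dimensional problems. arXiv:2605.09799.

Atar, R. (2005). Scheduling control for queueing systems with many servers: asymptotic optimality in heavy traffic. \emph{Ann. Appl. Probab.} 15.

Atar, R., Mandelbaum, A. and Reiman, M. I. (2004). Scheduling a multi class queue with many exponential servers: asymptotic optimality in heavy traffic. \emph{Ann. Appl. Probab.} 14.

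Bian, B. and Guan, P. (2009). A microscopic convexity principle for nonlinear partial differential equations. \emph{Invent. Math.} 177.

Biswas, A. (2015). An ergodic control problem for many-server multiclass queueing systems with cross-trained servers. arXiv:1502.02779.

Bogachev, V. I., Krylov, N. V., R\"ockner, M. and Shaposhnikov, S. V. (2015). \emph{Fokker--Planck--Kolmogorov Equations}. American Mathematical Society.

Borst, S., Mandelbaum, A. and Reiman, M. I. (2004). Dimensioning large call centers. \emph{Oper. Res.} 52.

Braverman, A. and Dai, J. G. (2017). Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. \emph{Ann. Appl. Probab.} 27.

Braverman, A., Gurvich, I. and Huang, J. (2020). On the Taylor expansion of value functions. \emph{Oper. Res.} 68.

Caffarelli, L. A. and Friedman, A. (1985). Convexity of solutions of semilinear elliptic equations. \emph{Duke Math. J.} 52.

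Colesanti, A. (2005). Brunn--Minkowski inequalities for variational functionals and related problems. \emph{Adv. Math.} 194.

Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.

Gurvich, I. (2014). Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. \emph{Ann. Appl. Probab.} 24.

Janssen, A. J. E. M., van Leeuwaarden, J. S. H. and Zwart, B. (2011). Refining square-root safety staffing by expanding Erlang C. \emph{Oper. Res.} 59.

Korevaar, N. J. and Lewis, J. L. (1987). Convex solutions of certain elliptic equations have constant rank Hessians. \emph{Arch. Rational Mech. Anal.} 97.

Randhawa, R. S. (2016). Optimality gap of asymptotically derived prescriptions in queueing systems. \emph{Queueing Syst.} 83. arXiv:1210.2706.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

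Sanders, J., Borst, S. C., Janssen, A. J. E. M. and van Leeuwaarden, J. S. H. (2016). Optimality gaps in asymptotic dimensioning of many-server systems. \emph{Oper. Res. Lett.} 44.

Schrijver, A. (1986). \emph{Theory of Linear and Integer Programming}. Wiley.

Sz\'ekelyhidi, G. and Weinkove, B. (2021). Weak Harnack inequalities for eigenvalues and constant rank theorems. \emph{Comm. Partial Differential Equations} 46.

Veretennikov, A. Yu. (1981). On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39.

Zhang, B., van Leeuwaarden, J. S. H. and Zwart, B. (2012). Staffing call centers with impatient customers: refinements to many-server asymptotics. \emph{Oper. Res.} 60.

}

\appendix
\section{Proof of Lemma~\ref{lem:lp}}
(a) The set $U(x,\sigma)$ is nonempty: make each $\psi_{ij(i)}$ very negative and the other coordinates zero. It contains no line, because the nonnegative variables in \eqref{eq:slack} determine $\psi$. The dual feasible set is $Z(p)$. On $P$ we have $h_i+(\mu_i-\gamma_i)p_i>0$. By (A2), $Z(p)$ therefore contains every $z$ that equals a small constant $t\ge0$ on the primary pools and is large on the auxiliary pools. Linear programming duality gives the formula for $H$. Each vertex is one of finitely many linear functions of $(x,\sigma)$. The bounds on $y_i$ are constraints of $Z(p)$.

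(b) Suppose that the right side of a solvable linear program changes and the program stays solvable. Then every old optimal solution is within $C$ times that change of a new one, where $C$ depends only on the constraint matrix (Schrijver, 1986, Theorem 10.5). This gives the first claim. For almost every $t$, the derivative of $H(x,p+t(p'-p),\sigma)$ is $-(p'-p)\cdot d$, evaluated at any optimal solution. Compare this derivative at two values of $(x,\sigma)$ and integrate over $t$ to get the second claim.

(c) Take $z_j=tc_j$ on the primary pools, with $t>0$ small, and take $z$ large on the auxiliary pools. If $k\ne j(i)$ and $\mu_{ik}=\mu_i$, then $c_k>c_{j(i)}$ by (A1). So all coefficients in \eqref{eq:slack} are positive, uniformly on compact subsets of $P^\circ$. Both claims follow.

(d) Remove the hyperplanes on which a nonconstant slack of some basic solution vanishes. At any other $x$, an optimal basis stays optimal nearby. Hence $H$ is differentiable in $x$, and $y=\nabla_xH$ is unique. This determines $z$ on the primary pools. If $k$ is auxiliary and $\sigma_k>0$, then $z_k$ must be the smallest value that the constraints allow.\qed

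\section{Proof of Proposition~\ref{prop:hjb}}
\emph{Step 1: stability.} Choose $a_i>h_i/\gamma_i$ with $a_i(\gamma_i-\mu_i)<h_i$. Let $\chi(t)=(\sqrt{1+t^2}-t)/2$ and $S(x)=\sum_ia_i\chi(x_i)$. Then $\chi(t)\ge t^-$, $-1<\chi'<0$ and $t\chi'(t)\ge t^--1/2$. By (A2), and because $\psi_{ik}\le\sigma_k$ for auxiliary $k$,
\[
d_i=\mu_ix_i+(\gamma_i-\mu_i)q_i+\sum_{k\ne j(i)}(\mu_{ik}-\mu_i)\psi_{ik}\le\mu_ix_i+(\gamma_i-\mu_i)^+q_i+C .
\]
Hence $LS\le C+\sum_ia_i[(\gamma_i-\mu_i)^+q_i-\mu_ix_i^-]$. Since $\sum_ix_i\le\sum_iq_i+\sum_j\sigma_j$, we obtain
\begin{equation}\label{eq:S}
h\cdot q-LS\ge\kappa(|x|+|q|)-C\qquad\text{for all }\psi\in U(x,\sigma).
\end{equation}

Suppose that $f\in C^2$ satisfies $\nabla f\in P$ and $Af+H(x,\nabla f,\sigma)\le C+\alpha f$, with $\alpha\ge0$ small. The \emph{$f$-diffusion} uses a measurably chosen minimizing vertex in $H(x,\nabla f,\sigma)$. Its drift has linear growth, so it exists as a strong solution (Veretennikov, 1981, and localization). For small $\delta>0$, \eqref{eq:S} shows that $W=f-f(0)+S+\delta\jx$ satisfies
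\begin{equation}\label{eq:lyap}
\delta\jx\le W\le C\jx,\qquad |\nabla W|\le C,\qquad LW\le C-\kappa|x| .
\end{equation}
Applying $L$ to powers of $W$ bounds all moments uniformly in time. The $f$-diffusion is positive recurrent and has a positive stationary density (Arapostathis et al., 2012, Chapter 2). This gives (c) for any solution of \eqref{eq:hjb} with gradient in $P$.

\emph{Step 2: a discounted solution.} Let $x^R$ be the projection of $x$ on $[-R,R]^I$, and let $\tilde p$ be the projection of $\nabla v$ on $P$. For small $\alpha>0$, consider
\[
\alpha v=Av+F,\qquad F:=H(x^R,\tilde p,\sigma).
\]
The nonlinearity is bounded and Lipschitz. The Schauder--Tychonoff theorem, applied to $v\mapsto(\alpha-A)^{-1}F$ in $C^1_\loc$, gives a bounded solution with bounded gradient. It lies in $W^{3,m}_\loc$ by elliptic regularity. Its derivative $p_i=\partial_iv$ satisfies $\alpha p_i=Ap_i+\partial_iF$. By Lemma~\ref{lem:lp}(a),
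\begin{equation}\label{eq:dF}
-\mu_i\tilde p_i-C\langle x^R\rangle|\nabla p_i|\le\partial_iF\le h_i-\gamma_i\tilde p_i+C\langle x^R\rangle|\nabla p_i| .
\end{equation}
The maximum principle on $\{p_i<0\}$ and on $\{p_i>h_i/\gamma_i\}$ shows that both sets are empty. So $\nabla v\in P$. Integrating the equation against a fixed test function now gives $|\alpha v(0)|\le C$. Interior estimates let us send $R\to\infty$ along a subsequence. We obtain $v_\sigma^\alpha\in C^2$, with gradient in $P$, that solves $\alpha v=Av+H(x,\nabla v,\sigma)$.

\emph{Step 3: convexity and invariance.} By It\^o's formula, $v^\alpha_\sigma(x)\le\E\int_0^\infty\exp(-\alpha t)\,h\cdot q\,dt$ for every feasible control from $x$ whose state and allocation have bounded first moments. By Step 1, equality holds for the $v_\sigma^\alpha$-diffusion. Drive two such diffusions, with data $(x^0,\sigma^0)$ and $(x^1,\sigma^1)$, by one Brownian motion. Their average is feasible for the averaged data. So $v^\alpha_\sigma(x)$ is convex in $(x,\sigma)$.

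For $\xi\in N$, add $\exp(-\mu_it)\xi_i$ to both $x_i(t)$ and $\psi_{ij(i)}(t)$. This respects the dynamics and changes neither $q$ nor $\iota$. Hence $v_\sigma^\alpha$ is invariant along $N$, and its gradient lies in $M$.

Along a sequence $\alpha\downarrow0$, $\alpha v_\sigma^\alpha(0)$ converges and $v_\sigma^\alpha-v_\sigma^\alpha(0)$ converges in $C^2_\loc$. The limit $(g,V)$ solves \eqref{eq:hjb}, with $V$ convex and $\nabla V\in P\cap M$.

\emph{Step 4: uniqueness.} Let $(g',V')$ be another solution. Under the $V$-diffusion, $L(V'-V)\ge g'-g$. Integrating against the stationary law gives $g'\le g$. By symmetry $g'=g$, and so $L(V'-V)=0$ almost everywhere. Integrating $L(V'-V)^2$ then gives $\nabla V'=\nabla V$. In particular, $\alpha v^\alpha_\sigma(0)\to g(\sigma)$ without passing to a subsequence, so $g$ is convex.

\emph{Step 5: $\nabla V\in P^\circ$.} From now on, $F=H(x,\nabla V,\sigma)=g-AV$. It satisfies \eqref{eq:dF} without the truncations. By the strong maximum principle, each of $\partial_iV$ and $h_i/\gamma_i-\partial_iV$ is either positive or identically zero. If $\partial_iV$ were constant, $H(\cdot,\nabla V(x),\sigma)$ would be constant along the $i$th coordinate line through $x$. Then $y_i$ would vanish on $Z(\nabla V(x))$. This is false, because $z_{j(i)}$ takes all small values $t\ge0$ on that set (Appendix A, part (a)).

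\emph{Step 6: regularity and continuity.} We have $|V|+|F|\le C\jx$ and $|\nabla F|\le C+C\jx|D^2V|$. Two applications of the interior $W^{2,m}$ estimate give the bound in (b). If $\sigma_l\to\sigma$, compactness and uniqueness give $g(\sigma_l)\to g(\sigma)$ and $V_{\sigma_l}\to V_\sigma$ in $C^2_\loc$.

Each basis $\beta$ of the linear program defines a polynomial $H^\beta(x,p,\sigma)$, and hence a $C^1$ function $F^\beta=H^\beta(x,\nabla V,\sigma)$. At each point, $F$ equals one of these finitely many functions. Also $\nabla F=\nabla F^\beta$ almost everywhere on $\{F=F^\beta\}$. The same holds for the functions $F_l,F_l^\beta$ associated with $\sigma_l$. If $F_l(x)=F_l^\beta(x)$ for infinitely many $l$, then $F(x)=F^\beta(x)$. Thus $\nabla F_l\to\nabla F$ almost everywhere and locally boundedly. The interior estimate gives convergence in $W^{3,m}_\loc$.\qed

\medskip
The last paragraph also shows that, almost everywhere,
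\begin{equation}\label{eq:gradF}
\nabla F=y-D^2V\,d,
\end{equation}
where $y$ and $d$ come from an optimal basis.

\section{Proof of Proposition~\ref{prop:staffing}}
(a) In \eqref{eq:slack}, take $z$ near $c$ and $p_i=z_{j(i)}/\mu_i$. Then $y=0$, and all coefficients are positive by (A1). So $h\cdot q-p\cdot d\ge-z\cdot\sigma$. The stationary mean of $d$ is zero, both for the queue and for the diffusion. Hence $c\cdot\sigma+\E[h\cdot q]\ge(c-z)\cdot\sigma$. Maximize over $z$ in a small ball around $c$, and use \eqref{eq:bar} and $g(\sigma)=\E_\sigma[h\cdot q]$.

\medskip
(b) Let $\sigma^0$ and $\sigma^1$ be minimizers, with solutions $V_0$ and $V_1$. Let $\sigma$ be their midpoint. By convexity it is also a minimizer, and $g(\sigma)=(g(\sigma^0)+g(\sigma^1))/2$.

We first show that $V_1-V_0=o(|x|)$. Under the $V_0$-diffusion, $L(V_1-V_0)\ge-C$ by Lemma~\ref{lem:lp}(b). By \eqref{eq:lyap}, the mean time to reach a large ball of radius $R$ is at most $C\jx/R$. It\^o's formula gives $V_1-V_0\le C_R+C\jx/R$. The reverse bound follows by symmetry.

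Regard $V_0$ and $V_1$ as functions on $M$. Their Hessians $\Gamma_0,\Gamma_1$ are positive definite by Proposition~\ref{prop:rank}. For $t=0,1$, $\nabla V_t$ is therefore a $C^1$ diffeomorphism onto the interior of the domain of the conjugate $V_t^*$ (Rockafellar, 1970, Theorem 26.5). As $V_1-V_0=o(|x|)$, the two interiors are the same convex set $O\subset P$.

Let $f$ be the conjugate of $(V_0^*+V_1^*)/2$. It is finite on $M$, since $O$ is bounded. By the same theorem, every $x\in M$ can be written as $(x^0+x^1)/2$, where $\nabla V_0(x^0)=\nabla V_1(x^1)=\nabla f(x)=:p$. Moreover, $f\in C^2$ and
\begin{equation}\label{eq:harmonic}
D^2f(x)=2\big(\Gamma_0(x^0)^{-1}+\Gamma_1(x^1)^{-1}\big)^{-1}\le\tfrac12\big(\Gamma_0(x^0)+\Gamma_1(x^1)\big).
\end{equation}
Equality holds only if $\Gamma_0(x^0)=\Gamma_1(x^1)$. Extend $f$ to be invariant along $N$. For $p\in M$ we have $y\in M$, so $H(\cdot,p,\sigma)$ is also invariant along $N$. By \eqref{eq:harmonic} and the convexity of $H$,
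\begin{equation}\label{eq:super}
Af(x)+H(x,p,\sigma)\le\frac12\sum_{t=0,1}\big[AV_t(x^t)+H(x^t,p,\sigma^t)\big]=g(\sigma).
\end{equation}
The $f$-diffusion is thus stable. Its stationary mean of $h\cdot q$ equals the mean of the left side of \eqref{eq:super}. That mean is at least $g(\sigma)$, because $h\cdot q+LV_\sigma\ge g(\sigma)$. Since the stationary density is positive, \eqref{eq:super} is an equality everywhere.

Equality in \eqref{eq:harmonic} shows that $x^1-x^0$ has zero derivative in $p$ on $O$. So it is a constant $v$, and $V_1(\cdot+v)-V_0$ is constant. Equality in the convexity of $H$ shows that a dual solution at the midpoint is optimal at both ends. By Lemma~\ref{lem:lp}(d), the two systems have the same $y$ at $x$ and $x+v$, for almost every $x$. They also have the same $\nabla F=-\nabla AV$ at these points. By \eqref{eq:gradF} and Proposition~\ref{prop:rank}, they have the same $\bar d$. The two diffusions on $M$ are therefore translates of each other, and so are their functions $\theta$. Hence $e(\sigma^0)=e(\sigma^1)$.

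\medskip
(c) Put $\sigma'=\sigma^\star+\Delta$ and $V'=V_{\sigma'}$. We have
\[
g(\sigma^\star)=\E_{\sigma^\star}[h\cdot q+LV']\ge\E_{\sigma^\star}\big[AV'+H(x,\nabla V',\sigma^\star)\big].
\]
Subtracting this from the equation for $V'$ gives
\[
g(\sigma')-g(\sigma^\star)\le\E_{\sigma^\star}\big[H(x,\nabla V',\sigma')-H(x,\nabla V',\sigma^\star)\big].
\]
By Lemma~\ref{lem:lp}(b) and Proposition~\ref{prop:hjb}(b), replacing $\nabla V'$ by $\nabla V_{\sigma^\star}$ changes the right side by $o(|\Delta|)$. By Lemma~\ref{lem:lp}(d), for almost every $x$, $H$ is differentiable at $\sigma^\star$ in the permitted coordinates, with derivative $-z(x)$. Dominated convergence yields
\[
0\le\hat\Pi(\sigma')-\hat\Pi(\sigma^\star)\le(c-\E_{\sigma^\star}z)\cdot\Delta+o(|\Delta|).
\]
Both $\Delta$ and $-\Delta$ are permitted, so the linear term vanishes.\qed

\section{Proof of Lemma~\ref{lem:test}}
(a) Take $f_0=\delta\,p^0\cdot x-S$, with $S$ as in Appendix B and $\delta>0$ small. With $z=c$ and $p=p^0$, identity \eqref{eq:slack} gives
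\[
-p^0\cdot d\ge\kappa\sum_i\sum_{k\ne j(i)}\psi_{ik}-h\cdot q-C .
\]
Together with \eqref{eq:S}, this yields $h\cdot q+Lf_0\ge\kappa(|x|+|\psi|)-C$. Since $D^2f_0$ is bounded, $|Gf_0-Lf_0|\le C(1+\ve|d|)$, and the same inequality holds for $G$ when $n$ is large. Next, convexity and $\nabla V\in P$ give
\[
V(x)\ge\nabla V(0)\cdot x^+-\sum_i(h_i/\gamma_i)x_i^- .
\]
The coordinates of $\nabla V(0)$ are positive uniformly in $n$, and $a_i>h_i/\gamma_i$. So $V-f_0\ge\kappa|x|$ for small $\delta$.

\medskip
(b) Let $E_n=(A_\ve V-AV)/\ve$. By Proposition~\ref{prop:hjb}(b) and Taylor's formula, $|\ve E_n|\le C\ve^{1/2}\jx^2$ and
\begin{equation}\label{eq:GV}
h\cdot q+GV=g+B+\ve\theta+\ve E_n+\mathcal O\big(\ve^{3/2}\jx^2|d|\big).
\end{equation}
The term $E_n$ need not be small near the kinks of $H$. We show that it is small on average and then remove it. Let $\|\cdot\|_a$ denote the $L^a$ norm on the lattice, with mass $\ve^I$ at each point.

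Morrey's inequality on balls of radius $\ve$ gives, for $f\in W^{3,m}_\loc$,
\[
\big\|\jx^{-3}(A_\ve f-Af)/\ve\big\|_m\le C\big\|\jx^{-3}D^3f\big\|_{L^m(\R^I)} .
\]
For $f\in C_c^\infty$ the left side is $\mathcal O(\ve)$, because the differences are centered. By Proposition~\ref{prop:hjb}(b) and $m>I$, we have $V_{\sigma_n}\to V_\sigma$ in the seminorm on the right, and $V_\sigma$ is a limit of $C_c^\infty$ functions in that seminorm. Hence $\|\jx^{-3}E_n\|_m\to0$.

Define $v_n=(1-A_\ve)^{-1}(\jx^{-3}E_n)$. The transition density $k_t$ of $A_\ve$ is a product of densities of one-dimensional symmetric walks. By Fourier inversion, each factor is at most $Ct^{-1/2}$, and its difference quotient is at most $C/t$ in absolute value, uniformly in $\ve$. Each factor is unimodal, so its difference quotient has $L^1$ norm at most $Ct^{-1/2}$. For the exponent $m'$ conjugate to $m=2I$, interpolation gives
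\[
\|k_t\|_{m'}\le Ct^{-1/4},\qquad\|\nabla_\ve k_t\|_{m'}\le Ct^{-3/4}.
\]
Both bounds are integrable against $\exp(-t)\,dt$. By H\"older's inequality, $\delta_n':=\|v_n\|_\infty+\|\nabla_\ve v_n\|_\infty\to0$.

Finally, set $\omega=\jx^3/(1+\ve\jx^3)$ and $\tilde V_n=V+\ve\omega v_n$. We have $\ve\omega\le1$, and the first two derivatives of $\omega$ are bounded by $C\omega$. This gives the stated bounds on $\tilde V_n$. Since $A_\ve v_n=v_n-\jx^{-3}E_n$ and $1-\omega\jx^{-3}=\ve\omega$, the product rule yields
\[
E_n+G(\omega v_n)=\ve\omega E_n+\mathcal O\big(\delta_n'\,\omega\,(1+|d|)\big).
\]
Combining this with \eqref{eq:GV} proves the claim, with $\delta_n=C(\delta_n'+\ve^{1/2})$.\qed

\end{document}
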